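\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\EE{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\rk{\operatorname{rk}}
\newcommand\vol{\operatorname{vol}}
\newcommand\conv{\operatorname{conv}}
\newcommand\cone{\operatorname{cone}}
\newcommand\spn{\operatorname{span}}

\begin{document}

\title[Face numbers of a centrally symmetric polytope]{Asymptotically sharp lower bounds for the face numbers of a centrally symmetric polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

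\begin{abstract}
Let $P$ be a centrally symmetric convex polytope of dimension $d$, not necessarily simplicial. We prove that $P$ has at least $(2-o(1))^k\binom dk$ faces of dimension $k-1$ as $k/d\to0$. We also prove that $P$ has at least $\big((2-o(1))k\big)^d$ weakly increasing chains of $k$ faces as $k\to\infty$, uniformly in $d$. In both estimates the constant $2$ is optimal. The first extends, in asymptotic form, a theorem of R.~Stanley on simplicial polytopes. The second is an asymptotic analogue for chains of Kalai's $3^d$ conjecture, which itself remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introd}

Extending work of B\'ar\'any and Lov\'asz \cite{BL}, R.~Stanley \cite{Stanley} showed that the face numbers of a centrally symmetric \emph{simplicial} polytope $P$ of dimension $d$ satisfy
\begin{equation}\label{E:stanley}
 f_{k-1}(P)\ \ge\ 2^k\binom dk,\qquad 1\le k\le d.
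\end{equation}
Equality holds for the cross-polytope. Without symmetry one can only say that $f_{k-1}(P)\ge\binom{d+1}k$, so the symmetry contributes a factor of $2$ for each dimension of the face. Stanley obtained \eqref{E:stanley} from the trace of the central involution on the cohomology of a toric variety. Alesker and Braverman \cite{AB} extended this trace formula to Hamiltonian torus actions, and A'Campo-Neuen \cite{Campo} extended it to singular toric varieties. For a non-simplicial polytope, however, the formula controls intersection cohomology, which does not determine the face numbers.

The main question about general centrally symmetric polytopes is the conjecture of Kalai \cite{Kalai} that they have at least $3^d$ nonempty faces. It is known for $d\le5$ (see \cite{SWZ,DeLoera}) and for unconditional polytopes \cite{CP,SW}. Winter \cite{Winter} showed that the symmetric Mahler inequality, whose proof was announced in \cite{OpenAI}, implies that there are at least $2^dd!$ complete flags. Bondarenko and Poliakova \cite{BP} bounded the number of flags in terms of the number of faces and deduced that there are more than $2.01^d$ faces. They also report, without proof, an improvement to $2.4^d$. The passage from flags to faces in this work loses a constant factor in each dimension.

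We show here that the full factor $2$ can be recovered in two ranges. For every $\eps>0$ there is a $\delta>0$ such that \emph{every} centrally symmetric $d$-polytope satisfies
\[
 f_{k-1}(P)\ \ge\ (2-\eps)^k\binom dk\qquad\text{for all }k\le\delta d,
\]
cf.\ Theorem~\ref{T:main}. Moreover, it has at least $\big(2k+2-4\log(2k+2)\big)^d$ weakly increasing chains of $k$ nonempty faces for $k\ge4$, cf.\ Theorem~\ref{T:chains}, whereas the cube has $(2k+1)^d$. We do not prove the $3^d$ conjecture, and we do not improve the known bounds for the total number of faces.

Both theorems are obtained by estimating from two sides the number $\Phi_s$ of \emph{partial flags}, that is, of chains of faces of dimensions $0,1,\dots,s-1$.

The upper estimate (Proposition~\ref{P:upper}) holds for all polytopes. When a flag is cut into many short pieces, the faces at the cuts carry almost all of its entropy beyond that of a flag in a simplex. We prove this by putting the marking construction of \cite{BP} into an entropy form which can be iterated.

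The lower estimate (Proposition~\ref{P:lower}) uses the symmetry and is an equality for the cross-polytope. Its proof follows the complex analytic method of \cite{OpenAI}, with a different planar domain. We choose the domain so that its harmonic measure projects to the arcsine law plus two atoms. The resulting mass splits into a sum over faces. The atoms count the flags of a face, by an argument of Winter. The arcsine law makes the dual face contribute a factor of at most one, however complicated that face is.

\subsection*{Contents}
Section~\ref{S:main} contains the two theorems and their deduction from Propositions~\ref{P:upper} and~\ref{P:lower}.

Section~\ref{S:Ex} discusses sharpness and some consequences, among them the simplicial case.

Section~\ref{S:upper} is combinatorial and proves Proposition~\ref{P:upper}.

Section~\ref{S:lower} proves Proposition~\ref{P:lower}. Its main outside input is the classical estimate for the volume of an analytic cycle. In particular, we do not assume the Mahler inequality.

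\section{Main theorems}\label{S:main}

\subsection{}\label{SS:setting}
Let $P\subset\RR^d$ be a convex polytope of dimension $d\ge1$. We regard $\varnothing$ and $P$ as faces and put $\rk G=\dim G+1$. Thus $f_{k-1}=f_{k-1}(P)$ is the number of faces of rank $k$. Let $Z_k(P)$ be the number of chains of faces
\[
 \varnothing\ne G_1\subseteq G_2\subseteq\dots\subseteq G_k\subseteq P,
\]
where repetitions are allowed. We call $P$ \emph{centrally symmetric} if $P=-P$. All logarithms are natural.

\begin{Thm}\label{T:main}
Let $P$ be a centrally symmetric $d$-polytope and let $1\le k\le d/32$. Set $\theta=k/d$ and $\eta=\sqrt{6\theta\log(2e/\theta)}$. Then $\eta<1$ and
\begin{equation}\label{E:main}
 f_{k-1}(P)\ \ge\ (1-\eta)^k\,\frac{(2d)^k}{k!}\ \ge\ (1-\eta)^k\,2^k\binom dk .
\end{equation}
\end{Thm}

\begin{Thm}\label{T:chains}
For every centrally symmetric $d$-polytope $P$ and every $k\ge1$,
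\begin{equation}\label{E:chains}
 Z_k(P)^{1/d}\ \ge\ (2k+2)^{k/(k+2)}\ \ge\ 2k+2-4\log(2k+2).
\end{equation}
\end{Thm}

\begin{Rem}\label{R:main}
a. \ By polarity, \eqref{E:main} also holds with $f_{d-k}(P)$ in place of $f_{k-1}(P)$.

b. \ The cube has $Z_k=(2k+1)^d$, and Kalai's conjecture is the inequality $Z_1(P)\ge3^d$. Theorem~\ref{T:chains} is of interest only for large $k$. For $k=1$ it is weaker than the trivial bound.

c. \ Our argument does not decide whether the factor $(1-\eta)^k$ can be removed from \eqref{E:main} in a range of the form $k\le\delta d$.
\end{Rem}

\subsection{Partial flags}\label{SS:flags}
A \emph{flag of length $s$}, where $0\le s\le d+1$, is a chain of faces
\[
 \varnothing=C_0\subset C_1\subset\dots\subset C_s,\qquad \rk C_i=i.
\]
Let $\Phi_s=\Phi_s(P)$ be the number of such flags. Then $\Phi_0=1$, and $\Phi_d=\Phi_{d+1}$ is the number of complete flags.

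The first proposition is proved in Section~\ref{S:upper}. It does not require symmetry.

\begin{Prop}\label{P:upper}
Let $P$ be any $d$-polytope.

\textup{(a)} Let $1\le k\le d/32$, define $B>0$ by $f_{k-1}=B^k/k!$, and suppose that $B\le2d$. Then
\[
 \Phi_s\ \le\ f_{k-1}^{\,3}\,B^s\qquad\text{for all }0\le s\le d.
\]

\textup{(b)} Let $k\ge1$ and let $0=a_0<a_1<\dots<a_{k+1}=d+1$ be integers whose gaps $p_i=a_i-a_{i-1}$ differ from one another by at most $1$. If $f$ is the number of chains of faces of ranks $a_1,\dots,a_k$, then
\[
 \Phi_d\ \le\ p_1!\cdots p_{k+1}!\ f^{\,1+2/k}.
\]
\end{Prop}

The second proposition is proved in Section~\ref{S:lower}.

\begin{Prop}\label{P:lower}
If $P$ is a centrally symmetric $d$-polytope, then for every $t>0$
\begin{equation}\label{E:lower}
 \sum_{s=0}^d\Phi_s\,\frac{t^s}{s!}\ \ge\ (1+2t)^d .
\end{equation}
\end{Prop}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:prmain}
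The number $\eta$ increases with $\theta$ in the given range and is less than $0.99$ at $\theta=1/32$. Write $f_{k-1}=B^k/k!$. We must show that $B\ge2d(1-\eta)$, so we may assume that $B\le2d$. Then
\[
 \log f_{k-1}\ \le\ k\log(2ed/k)\ =\ d\eta^2/6.
\]
Propositions~\ref{P:upper}(a) and~\ref{P:lower} give $(1+2t)^d\le f_{k-1}^{\,3}e^{Bt}$. Since $\log(1+2t)\ge2t-2t^2$, it follows that
\[
 B\ \ge\ 2d-2td-\frac{d\eta^2}{2t}.
\]
It remains to take $t=\eta/2$. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:chains}}\label{SS:prchains}
Letting $t\to\infty$ in \eqref{E:lower} we get
\begin{equation}\label{E:fullflags}
 \Phi_d\ \ge\ 2^dd!.
\end{equation}
A nonempty face of a product is a product of nonempty faces, so $Z_k(P^n)=Z_k(P)^n$. For large $n$, apply \eqref{E:fullflags} and Proposition~\ref{P:upper}(b) to the centrally symmetric polytope $P^n$. By Stirling's formula,
\[
 Z_k(P)^{n(k+2)/k}\ \ge\ \frac{2^{nd}(nd)!}{p_1!\cdots p_{k+1}!}\ =\ (2k+2)^{nd+o(n)}.
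\]
Letting $n\to\infty$ gives the first inequality in \eqref{E:chains}. The second follows from $e^{-x}\ge1-x$ with $x=\frac2{k+2}\log(2k+2)$. \hfill$\square$

\section{Examples and applications}\label{S:Ex}

\subsection{The cross-polytope and the cube}\label{SS:sharp}
Let $m(d,k)$ and $z(d,k)$ be the least values of $f_{k-1}$ and of $Z_k$, respectively, over all centrally symmetric $d$-polytopes. The cross-polytope shows that $m(d,k)\le2^k\binom dk$. A segment has $Z_k=2k+1$, so the cube shows that $z(d,k)\le(2k+1)^d$. Together with our theorems this gives the following.

\begin{Cor}\label{C:sharp}
\textup{(a)} If $k/d\to0$, then $m(d,k)=(2-o(1))^k\binom dk$.

\textup{(b)} Uniformly in $d$, we have $z(d,k)^{1/d}=2k+O(\log k)$ as $k\to\infty$.
\end{Cor}

Some restriction on $k/d$ is necessary in (a). The cube has $f_{k-1}=2^{d-k+1}\binom d{k-1}$, and this is exponentially smaller than $2^k\binom dk$ when $k/d$ tends to a limit greater than $1/2$.

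\subsection{Simplicial polytopes}\label{SS:simplicial}
If $P$ is simplicial, then $\Phi_s=s!\,f_{s-1}$ for $s\le d$, and \eqref{E:lower} becomes
\[
 \sum_{s=0}^df_{s-1}\,t^s\ \ge\ (1+2t)^d .
\]
This is the inequality obtained by summing \eqref{E:stanley} with the weights $t^k$. At $t=1$ it says that $P$ has at least $3^d$ nonempty faces. So Section~\ref{S:lower} contains an analytic proof of this consequence of Stanley's theorem, which uses neither toric varieties nor face rings.

\subsection{Flag numbers}\label{SS:flagnumbers}
Inequality \eqref{E:fullflags} is Kalai's flag conjecture, which was previously obtained by combining \cite{Winter} with \cite{OpenAI}. By Proposition~\ref{P:upper}(b), most of it can already be seen on a bounded number of equally spaced ranks. If $d+1=(k+1)p$, then a centrally symmetric $d$-polytope has at least
\[
 \left(\frac{2^d\,d!}{(p!)^{k+1}}\right)^{k/(k+2)}
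\]
chains of faces of ranks $p,2p,\dots,kp$.

\section{Proof of Proposition~\ref{P:upper}}\label{S:upper}

\subsection{The face lattice}\label{SS:lattice}
Every interval of the face lattice is again the face lattice of a polytope, and so is its opposite. An interval of rank two has exactly two middle elements. The top of an interval is the join of its atoms. Consequently,
\begin{equation}\label{E:cover}
 \text{if } X\subseteq J\subsetneq Y,\text{ then some face }X'\subseteq Y\text{ covers }X\text{ and satisfies }X'\not\subseteq J.
\end{equation}
For every such $X'$ we have $X'\cap J=X$.

\begin{Lem}\label{L:link}
Any face $A$ is contained in at most $f_{k-1}$ faces of rank $\rk A+k$.
\end{Lem}

\begin{proof}
Let $Y$ be such a face and choose a maximal chain $A=Y_0\subset\dots\subset Y_k=Y$. Put $X_0=\varnothing$. By \eqref{E:cover} we can choose successively a cover $X_j$ of $X_{j-1}$ with $X_j\subseteq Y_j$ and $X_j\not\subseteq Y_{j-1}$. By induction, $X_j\vee A=Y_j$. Hence $Y$ is determined by $X_k$, which is a face of rank $k$.
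\end{proof}

\subsection{The entropy of a flag}\label{SS:entropy}
Let $(C_0,\dots,C_s)$ be a uniformly distributed random flag of length $s$. It is a Markov chain. Given all $C_i$ with $i\le a$ or $i\ge b$, the remaining faces form a uniformly distributed maximal chain of the interval $[C_a,C_b]$. Let $H$ denote Shannon entropy and set
\begin{align*}
 e(a,b)\ &=\ H(C_{a+1},\dots,C_{b-1}\mid C_a,C_b)-\log(b-a)!,\\
 \gamma(i,b)\ &=\ H(C_i\mid C_{i-1},C_b)-\log(b-i+1).
\end{align*}
Both quantities vanish for a simplex. The chain rule gives
\begin{equation}\label{E:egamma}
 e(a,b)\ =\ \sum_{i=a+1}^b\gamma(i,b).
\end{equation}
Likewise, for $0=a_0<a_1<\dots<a_q=s$,
\begin{equation}\label{E:cut}
 \log\Phi_s\ =\ H(C_{a_1},\dots,C_{a_q})+\sum_{j=1}^q\Big(\log(a_j-a_{j-1})!+e(a_{j-1},a_j)\Big).
\end{equation}

The next lemma bounds the sum of arbitrarily many terms $e(a_{j-1},a_j)$ by the entropy of a single face. The recursion in its proof is a weighted form of the marking construction of \cite{BP}, and the proof of \eqref{E:step} follows that of \cite[Proposition~C]{BP}.

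\begin{Lem}\label{L:marking}
\textup{(a)} Let $a=a_0<a_1<\dots<a_m<b\le s$, where $a_j-a_{j-1}\le b-a_m+1$ for all $j$. Then
\[
 \sum_{j=1}^me(a_{j-1},a_j)\ \le\ H(C_{a_m}\mid C_a,C_b).
\]

\textup{(b)} Let $a<a_0<a_1<\dots<a_m=b\le s$, where $a_j-a_{j-1}\le a_0-a+1$ for all $j$. Then
\[
 \sum_{j=1}^me(a_{j-1},a_j)\ \le\ H(C_{a_0}\mid C_a,C_b).
\]
\end{Lem}

\begin{proof}
After conditioning on $C_a$ and $C_b$ we may assume that $a=0$ and $b=s=d+1$. Then (b) is (a) for the opposite lattice, so it suffices to prove (a).

Put $n=a_m$ and $p=b-n$. For $1\le i\le n$ let $b_i$ be the least of the numbers $a_j$ with $a_j\ge i$. By hypothesis, $i\le b_i\le i+p$.

We define random functions $w_n,w_{n-1},\dots,w_0$, where $w_i$ is defined on the faces of rank $i$ contained in $C_{i+p}$. Let $w_n(X)$ be the probability that $C_n=X$. Set
\[
 w_{i-1}(X)\ =\ \sum_{X'}w_i(X'),
\]
where $X'$ runs over the covers of $X$ with $X'\subseteq C_{i+p}$ and $X'\not\subseteq C_{i+p-1}$. These functions are positive by \eqref{E:cover}, and $w_i$ depends only on $C_{i+p},\dots,C_b$. A face $X'$ occurs in at most one of the above sums, since $X=X'\cap C_{i+p-1}$. Thus the total mass of $w_{i-1}$ does not exceed that of $w_i$, and $w_0(\varnothing)\le1$.

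We claim that for $1\le i\le n$
\begin{equation}\label{E:step}
 \EE\log w_{i-1}(C_{i-1})\ \ge\ \EE\log w_i(C_i)+\gamma(i,b_i).
\end{equation}
Since $\EE\log w_n(C_n)=-H(C_n)$, summing \eqref{E:step} over $i$ and using \eqref{E:egamma} proves the lemma.

To prove \eqref{E:step}, condition on all $C_j$ with $j\le i-1$ or $j\ge i+p$. This fixes $w=w_i$ and the interval $[C_{i-1},C_{i+p}]$. For a coatom $J$ and an atom $x$ of this interval put
\[
 S(J)=\sum_{\text{atoms }x'\not\subseteq J}w(x'),\qquad c(x)=\min\{S(J):\ x\not\subseteq J\}.
\]
Then $w_{i-1}(C_{i-1})=S(C_{i+p-1})$.

For $j=i+p-1,\,i+p-2,\dots,i$, in this order, replace $C_j$ by the other face $C_j'$ lying between its current neighbours. Each replacement permutes the maximal chains of the interval, so $C_i'$ has the same distribution as $C_i$. We have $C'_{i+p-1}\not\subseteq C_{i+p-1}$ and $C_j\vee C_j'=C'_{j+1}$ for $i\le j<i+p-1$. By downward induction, $C_i'\not\subseteq C_{i+p-1}$. Therefore
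\begin{equation}\label{E:swap}
 \EE\log S(C_{i+p-1})\ \ge\ \EE\log c(C_i')\ =\ \EE\log c(C_i).
\end{equation}

Next, every face $G$ of the interval satisfies
\begin{equation}\label{E:sumwc}
 \sum_{\text{atoms }x\subseteq G}\frac{w(x)}{c(x)}\ \le\ \rk G-\rk C_{i-1}.
\end{equation}
Indeed, suppose that $G\ne C_{i-1}$ and choose a coatom $J\not\supseteq G$ with the least $S(J)$. Every atom $x\subseteq G$ with $x\not\subseteq J$ has $c(x)=S(J)$, so these atoms contribute at most $1$. The other atoms lie in $G\cap J$, and \eqref{E:sumwc} follows by induction on $\rk G$.

Apply \eqref{E:sumwc} to $G=C_{b_i}$. Jensen's inequality for the conditional distribution of $C_i$ given $C_{b_i}$ yields
\[
 \EE\log\frac{w(C_i)}{c(C_i)}+H(C_i\mid C_{b_i})\ \le\ \log(b_i-i+1).
\]
Combining this with \eqref{E:swap} and averaging over the conditioning, we obtain \eqref{E:step}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:upper}(a)}\label{SS:pra}
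Put $\Lambda=\log f_{k-1}$, so that $\Lambda+\log k!=k\log B$. The bound $f_{k-1}\ge\binom{d+1}k$, valid for all $d$-polytopes, gives $B\ge k$ and $f_{k-1}\ge32^k$.

Suppose first that $s\ge2k$. Write $s=mk+j$ with $0\le j<k$, and apply \eqref{E:cut} with cuts at $k,2k,\dots,mk$ and, if $j>0$, at $s$. By Lemma~\ref{L:link} we have $H(C_{i+k}\mid C_i)\le\Lambda$ for all $i\le s-k$. Hence $H(C_k,C_{2k},\dots,C_{mk})\le m\Lambda$. If $j>0$, the Markov property also gives
\[
 H(C_s\mid C_{mk})\ =\ H(C_s\mid C_{s-k},C_{mk})\ \le\ \Lambda.
\]
By Lemma~\ref{L:marking}(a), $e(0,k)\le H(C_k\mid C_{2k})\le\Lambda$. By Lemma~\ref{L:marking}(b), the sum of all the other terms $e(\cdot,\cdot)$ in \eqref{E:cut} is at most $H(C_k\mid C_s)\le\Lambda$. Since $j!\le B^j$, we conclude that
\[
 \Phi_s\le f_{k-1}^{\,3}B^s,\qquad\text{and}\qquad \Phi_s\le f_{k-1}^{\,2}B^s\quad\text{if }j=0.
\]

Now let $s<2k$. A face of rank $i<2k$ has at least $d+1-i\ge15d/16$ covers. Using $B\le2d$, we get
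\[
 \Phi_s\ \le\ \frac{\Phi_{2k}}{(15d/16)^{2k-s}}\ \le\ f_{k-1}^{\,2}B^s\Big(\frac{32}{15}\Big)^{2k}\ \le\ f_{k-1}^{\,3}B^s .
\]
This proves part (a). \hfill$\square$

\subsection{Proof of Proposition~\ref{P:upper}(b)}\label{SS:prb}
Take $s=d+1$. Put $e_i=e(a_{i-1},a_i)$ and $H_0=H(C_{a_1},\dots,C_{a_k})\le\log f$. For $1\le i\le k$, the two parts of Lemma~\ref{L:marking} give
\[
 e_1+\dots+e_i\le H(C_{a_i}\mid C_{a_{i+1}}),\qquad
 e_{i+1}+\dots+e_{k+1}\le H(C_{a_i}\mid C_{a_{i-1}}).
\]
By the chain rule and the Markov property, each of the two right hand sides sums over $i$ to $H_0$. Hence $k(e_1+\dots+e_{k+1})\le2H_0$, and \eqref{E:cut} gives
\[
 \log\Phi_d\ \le\ \Big(1+\frac2k\Big)H_0+\sum_i\log p_i!.
\]
This proves part (b). \hfill$\square$

\section{Volumes of analytic cycles and proof of Proposition~\ref{P:lower}}\label{S:lower}

We begin with a limiting form of Lelong's volume estimates. The use of high powers in Lemma~\ref{L:mass}(a), the choice of a planar domain through its harmonic measure, and the interpretation of the mass by disjoint simplices all come from \cite{OpenAI}.

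\subsection{A mass estimate}\label{SS:mass}
Let $D\subset\CC$ be a domain and let $g:D\to\CC$ be an injective holomorphic function whose image contains the closed unit disc. Denote by $\Gamma\subset D$ the preimage of this disc. Let $\ell_1,\dots,\ell_n$ be non-constant affine functions on $\CC^m$ whose linear parts span the dual space. Call $I\subset\{1,\dots,n\}$ a \emph{basis} if the linear parts of the $\ell_i$, $i\in I$, form a basis.

Let $\TT$ be the unit circle. For a basis $I$ and $\zeta\in\TT^I$, let $z(I,\zeta)$ be the solution of the equations $\ell_i(z)=g^{-1}(\zeta_i)$, $i\in I$. Set
\begin{align*}
 A(I)\ &=\ \{\zeta\in\TT^I:\ \ell_j(z(I,\zeta))\in\Gamma\ \text{ for all }j\notin I\},\\
 A^\circ(I)\ &=\ \{\zeta\in\TT^I:\ \ell_j(z(I,\zeta))\in\operatorname{int}\Gamma\ \text{ for all }j\notin I\}.
\end{align*}
We write $d\zeta$ for the Haar probability measure on $\TT^I$, and $|A|$ for the measure of a subset $A$.

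\begin{Lem}\label{L:mass}
\textup{(a)} If the $\ell_i$ are linear, $0\in D$ and $g(0)=0$, then $\sum_I|A(I)|\ge1$.

\textup{(b)} If $D=\CC$ and $g$ is the identity, then $\sum_I|A^\circ(I)|\le1$.
\end{Lem}

\begin{proof}
On $\Omega=\{z:\ \ell_i(z)\in D\text{ for all }i\}$ consider the map
\[
 \Psi_N=\big(g(\ell_1)^N,\dots,g(\ell_n)^N\big):\ \Omega\to\CC^n,
\]
and let $\Omega_N$ be the preimage of the open unit ball. The set where all $\ell_i$ lie in $\Gamma$ is a compact subset of $\Omega$. Hence $\Psi_N$ is a proper map with finite fibres from $\Omega_N$ to the ball, and $(\Psi_N)_*[\Omega_N]$ is an effective analytic cycle of dimension $m$. Let $\nu_N$ be its volume divided by $\pi^m/m!$.

By Lelong's theorem, $\nu_N$ is at least the multiplicity of the cycle at the origin. If the cycle is the restriction of an algebraic cycle, then $\nu_N$ is at most the degree of the latter. See \cite{Chirka} for these facts. In case (a), all components of $\Psi_N$ vanish to order $N$ at $0$. So the composition of $\Psi_N$ with a generic linear projection to $\CC^m$ has local degree at least $N^m$ at $0$, and $\nu_N\ge N^m$. In case (b), $\Psi_N$ is polynomial of degree $N$, and B\'ezout's theorem gives $\nu_N\le N^m$.

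By the Cauchy--Binet formula, the volume is the sum over all bases $I$ of the integrals over $\Omega_N$ of $|\det\partial(\Psi_N)_I|^2$. In the term $I$ we use the coordinates $g(\ell_i(z))=\rho_i^{1/(2N)}\zeta_i$, $i\in I$, and denote the corresponding point by $z_N(I,\rho,\zeta)$. The measure being integrated becomes $(\pi N)^m\,d\rho\,d\zeta$. Therefore
\[
 \frac{\nu_N}{N^m}\ =\ \sum_I\ m!\int_{\rho_i>0,\ \sum\rho_i<1}\ \int_{\TT^I}\mathbf 1\big[z_N(I,\rho,\zeta)\in\Omega_N\big]\,d\zeta\,d\rho .
\]
For fixed $(\rho,\zeta)$ we have $z_N\to z(I,\zeta)$ as $N\to\infty$. If $z_N\in\Omega_N$ for infinitely many $N$, then $\zeta\in A(I)$. If $\zeta\in A^\circ(I)$, then $z_N\in\Omega_N$ for all large $N$. The simplex of integration has volume $1/m!$, so both statements follow from Fatou's lemma.
\end{proof}

The next lemma is a known consequence of the description of the equilibrium measure of a real convex body \cite{BT,Baran,BLMR}. We include a short proof.

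\begin{Lem}\label{L:baran}
Let $F\subset\RR^m$ be open, $m\ge1$. Let $\ell_1,\dots,\ell_n$ be non-constant real affine functions with $|\ell_i|<1$ on $F$, whose gradients span $\RR^m$. Put
\[
 Q_X\ =\ \conv\Big\{\pm\frac{\nabla\ell_i}{\sqrt{1-\ell_i(X)^2}}\Big\}.
\]
Then $m!\int_F\vol Q_X\,dX\le(2\pi)^m$.
\end{Lem}

\begin{proof}
We may assume that $\ell_i\ne\pm\ell_j$ for $i\ne j$. Use the notation of Lemma~\ref{L:mass}(b). For $j\notin I$ we have $\ell_j(z(I,\zeta))=c_0+\sum c_i\zeta_i$ with real coefficients. The modulus of this function is identically $1$ only if $\ell_j$ is constant or equal to some $\pm\ell_i$. By analyticity, $A(I)\setminus A^\circ(I)$ is a null set. Hence $\sum_I|A(I)|\le1$.

For $X\in F$, triangulate the boundary of $Q_X$ without new vertices. A maximal simplex corresponds to a basis $I$ and signs $\sigma_i$, $i\in I$. The facet containing it has a normal vector $Y$ with
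\[
 \nabla\ell_i\cdot Y=\sigma_i\sqrt{1-\ell_i(X)^2}\quad(i\in I),\qquad
 |\nabla\ell_j\cdot Y|\le\sqrt{1-\ell_j(X)^2}\quad\text{for all }j.
\]
Evaluating the $\ell_j$ at $X+\sqrt{-1}\,Y$, we see that the point
\[
 \zeta^{I,\sigma}(X)\ =\ \Big(\ell_i(X)+\sqrt{-1}\,\sigma_i\sqrt{1-\ell_i(X)^2}\Big)_{i\in I}
\]
belongs to $A(I)$. In angular coordinates, the absolute Jacobian of $X\mapsto\zeta^{I,\sigma}(X)$ is $m!$ times the volume of the convex hull of our simplex and the origin. For fixed $I$, the maps $\zeta^{I,\sigma}$ are injective and have disjoint images. Summing over $I,\sigma$ and integrating, we get $m!\int_F\vol Q_X\,dX\le(2\pi)^m\sum_I|A(I)|$.
\end{proof}

\subsection{The planar domain}\label{SS:domain}
From now on $i=\sqrt{-1}$. Fix $t>0$ and put
\[
 \tau=\frac t{1+2t},\qquad \beta=1-2\tau=\frac1{1+2t},\qquad \varphi_0=\pi\tau .
\]
Let $\kappa$ be the even $2\pi$-periodic function given by
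\[
 \kappa(\varphi)=\begin{cases}1,&0\le\varphi\le\varphi_0,\\
 \cos\big((\varphi-\varphi_0)/\beta\big),&\varphi_0\le\varphi\le\pi-\varphi_0,\\
 -1,&\pi-\varphi_0\le\varphi\le\pi.\end{cases}
\]
It is Lipschitz, and $\kappa(\varphi+\pi)=-\kappa(\varphi)$. Let $\psi$ be the holomorphic function on the unit disc with $\psi(0)=0$ and $\operatorname{Re}\psi(e^{i\varphi})=\kappa(\varphi)$. This way of prescribing the projection of harmonic measure is due to Gross \cite{Gross}. The function $\psi$ is odd, real on the real axis, and continuous on the closed disc. It extends analytically across the \emph{right arc} $|\varphi|<\varphi_0$ and the \emph{upper arc} $\varphi_0<\varphi<\pi-\varphi_0$.

In polar coordinates, $R\,\partial_R\operatorname{Im}\psi=-\partial_\varphi\operatorname{Re}\psi$. This is the Poisson integral of $-\kappa'$, which is odd, non-negative on $(0,\pi)$ and not identically zero. It is therefore positive in the upper half-disc. Hence $\operatorname{Im}\psi(e^{i\varphi})>0$ for $0<\varphi<\pi$, and $\psi$ maps the upper arc bijectively onto a graph
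\[
 \{x+i\lambda(x):\ |x|<1\},
\]
where $\lambda$ is positive, even and real analytic. On the right arc $\operatorname{Re}\psi$ attains its maximum, so Hopf's lemma gives $\zeta\psi'(\zeta)>0$ there. Thus $\psi$ maps the right arc bijectively onto a segment $\{1+iq:\ |q|<L\}$. We put $\lambda(\pm1)=L$ and
\[
 h(q)=\zeta\psi'(\zeta),\qquad\text{where }\psi(\zeta)=1+iq,\ |q|<L.
\]
The function $h$ is also positive, even and real analytic. It follows that $\psi$ is injective on $\TT$. By the argument principle it maps the disc conformally onto a domain $D$, and the closed disc homeomorphically onto
\[
 \overline D\ =\ \{x+iy:\ |x|\le1,\ |y|\le\lambda(x)\}.
\]
The Haar measure on the right and upper arcs is, respectively,
\begin{equation}\label{E:harmonic}
 \frac{dq}{2\pi h(q)}\quad\text{(of total mass $\tau$)},\qquad\qquad \frac{\beta\,dx}{2\pi\sqrt{1-x^2}} .
\end{equation}

\begin{Lem}\label{L:ties}
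Let $\chi$ be $\lambda$ or $h$. If at least two of the real numbers $c_j$ are nonzero, then the equation $\chi(\sum c_jx_j)=\sum c_j\chi(x_j)$ holds only on a set of measure zero.
\end{Lem}

\begin{proof}
Both sides are real analytic on a convex open set. If they agreed identically on a nonempty such set, a mixed second derivative would show that $\chi$ is affine. Being even, $\chi$ would be constant. Then $\psi(e^{i\varphi})$ would agree on an arc with $\cos((\varphi-\varphi_0)/\beta)+iL$ or with $1+ih(0)\varphi$. This contradicts the identity theorem, because both of these entire functions are unbounded in the half-plane $\operatorname{Im}\varphi>0$, where $\psi(e^{i\varphi})$ is bounded.
\end{proof}

\subsection{Distribution of the mass among the faces}\label{SS:faces}
Let $P=-P$ and let $V$ be the set of vertices of $P$. For a basis $I\subset V$ of $\RR^d$, a point $\zeta\in\TT^I$ and $0<R\le1$, define $z_R\in\CC^d$ by
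\[
 u\cdot z_R=\psi(R\zeta_u),\qquad u\in I,
\]
where the dot product is extended complex bilinearly. Fix a sequence of numbers $R<1$ tending to $1$. Call $\zeta$ \emph{feasible} if, for infinitely many $R$ in this sequence,
\begin{equation}\label{E:feasible}
 v\cdot z_R\in D\quad\text{and}\quad|\psi^{-1}(v\cdot z_R)|\le R\qquad\text{for all }v\in V.
\end{equation}

Apply Lemma~\ref{L:mass}(a) with $g=\psi^{-1}/R$ and with one function $v\cdot z$ for each pair $\pm v$. By Fatou's lemma, the feasible points for the resulting bases have total measure at least $1$. Since $\psi$ is odd, replacing $(u,\zeta_u)$ by $(-u,-\zeta_u)$ does not change $z_R$. Outside a null set we can use this to move every $\zeta_u$ into the right arc or the upper arc. Thus
\begin{equation}\label{E:total}
 \sum_{J,K}|A(J,K)|\ \ge\ 1 .
\end{equation}
Here $(J,K)$ runs over the pairs of disjoint subsets of $V$ whose union is a basis. The set $A(J,K)$ consists of the feasible $\zeta\in\TT^{J\cup K}$ with $\zeta_u$ in the right arc for $u\in J$ and in the upper arc for $u\in K$.

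For $\zeta\in A(J,K)$ write $z_1=X+iY$. Then $v\cdot z_1\in\overline D$ for all $v\in V$, and
\[
 u\cdot z_1=1+iq_u\quad(u\in J),\qquad u\cdot z_1=x_u+i\lambda(x_u)\quad(u\in K).
\]
We use the $q_u$ and $x_u$ as coordinates on $A(J,K)$. Since $v\cdot X\le1$ on $V$, the set $G=\{p\in P:\ p\cdot X=1\}$ is a face of $P$. It may be empty, but it is different from $P$.

\begin{Lem}\label{L:generic}
After removing a null set from $A(J,K)$, the following hold.
\begin{enumerate}
\item If $v\in V\setminus\spn J$, then $|v\cdot X|<1$. Hence $J\subset G\subset\spn J$, the face $G$ is determined by $J$, and $\rk G=|J|$.
\item If $v\in V\setminus(K\cup\spn J)$, then $v\cdot Y<\lambda(v\cdot X)$.
\item If $v$ is a vertex of $G$, then $|v\cdot Y|<L$.
\item Let $\xi$ be the linear function on $\spn G$ with $\xi(u)=h(u\cdot Y)$ for $u\in J$. Then $\xi(v)>h(v\cdot Y)$ for every vertex $v\notin J$ of $G$.
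\end{enumerate}
\end{Lem}

\begin{proof}
Write $v=\sum_{u\in J\cup K}c_uu$. The non-strict forms of (1)--(3) follow from $v\cdot z_1\in\overline D$. In (1) the number $v\cdot X$, and in (3) the number $v\cdot Y$, is a non-constant affine function of the coordinates. So equality occurs only on a null set. When the inequalities in (1) hold, $G$ is the intersection of $P$ with the affine hull of $J$.

Equality in (2) means that
\[
 \sum_{u\in J}c_uq_u+\sum_{u\in K}c_u\lambda(x_u)\ =\ \lambda\Big(\sum_{u\in J}c_u+\sum_{u\in K}c_ux_u\Big).
\]
If $c_u\ne0$ for some $u\in J$, this defines a null set by Fubini's theorem. Otherwise Lemma~\ref{L:ties} applies, unless $v$ is proportional to some $u\in K$. In that case $v=-u$ and $v\cdot Y<0$, so the inequality is strict.

In (4) we have $v=\sum_{u\in J}c_uu$ with $\sum c_u=1$. Put $r=1-R$. The expansions $\psi(R\zeta_u)=1+iq_u-rh(q_u)+O(r^2)$ give
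\[
 v\cdot z_R\ =\ 1+i\,v\cdot Y-r\,\xi(v)+O(r^2).
\]
By (3), $\psi^{-1}$ extends analytically near $1+i\,v\cdot Y$. Hence, for the values of $R$ satisfying \eqref{E:feasible},
\[
 1-r\ \ge\ |\psi^{-1}(v\cdot z_R)|\ =\ 1-r\,\frac{\xi(v)}{h(v\cdot Y)}+O(r^2).
\]
Thus $\xi(v)\ge h(v\cdot Y)$. Since $v\notin J$, at least two of the $c_u$ are nonzero. By Lemma~\ref{L:ties}, equality holds only on a null set.
\end{proof}

We remove these null sets. Fix a face $G\ne P$, let $s=\rk G$ and $m=d-s$, and let $M(G)$ be the sum of the terms of \eqref{E:total} which belong to $G$. Put $E=\spn G$. Let $y$ be the orthogonal projection of $Y$ to $E$, and let $\bar v$ denote the orthogonal projection of $v$ to $E^\perp$. By Lemma~\ref{L:generic}, the pair $(y,X)$ lies in $U\times F$, where
\begin{align*}
 U&=\{y\in E:\ |v\cdot y|<L\text{ for all vertices $v$ of }G\},\\
 F&=\{X:\ v\cdot X=1\text{ for }v\in G,\quad |v\cdot X|<1\text{ for }v\in V\setminus E\}.
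\end{align*}
The set $F$ is open in an affine space parallel to $E^\perp$. The coordinates $q_u=u\cdot y$ and $x_u=u\cdot X$ are related to $(y,X)$ by an affine bijection. By \eqref{E:harmonic}, the Haar measure on $A(J,K)$ is
\begin{equation}\label{E:density}
 s!\vol\Delta_J(y)\,dy\ \cdot\ \Big(\frac\beta{2\pi}\Big)^m m!\vol\Sigma_K(X)\,dX,
\end{equation}
where $\Delta_J(y)\subset E$ and $\Sigma_K(X)\subset E^\perp$ are the simplices
\[
 \Delta_J(y)=\conv\Big\{0,\ \frac u{2\pi h(u\cdot y)}:\ u\in J\Big\},\qquad
 \Sigma_K(X)=\conv\Big\{0,\ \frac{\bar u}{\sqrt{1-(u\cdot X)^2}}:\ u\in K\Big\}.
\]
Volumes in dimension zero are equal to $1$. We integrate the two factors of \eqref{E:density} in turn.

\subsection{Integration over the dual face}\label{SS:dualface}
Fix $J$, $y$ and $X$. Suppose that these data define points of both $A(J,K)$ and $A(J,K')$, where $K\ne K'$. Let $Y$ and $Y'$ be the corresponding imaginary parts. Then $Y-Y'\in E^\perp$. By Lemma~\ref{L:generic}(2), the number $\bar u\cdot(Y-Y')$ is positive for $u\in K\setminus K'$, zero for $u\in K\cap K'$, and negative for $u\in K'\setminus K$. Hence $\Sigma_K(X)$ and $\Sigma_{K'}(X)$ have disjoint interiors.

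All these simplices lie in the polytope $Q_X$ of Lemma~\ref{L:baran}, formed from the functions $v\cdot X$ on $F$ with $v\in V\setminus E$. Therefore, for fixed $J$ and $y$, the second factor of \eqref{E:density} contributes at most $\beta^m$ after summation over $K$ and integration over $X$. For $m=0$ this bound is trivial.

Call a basis $J$ of $E$, consisting of vertices of $G$, \emph{low at $y$} if it satisfies condition (4) of Lemma~\ref{L:generic}. This condition involves only $J$ and $y$. We have shown that
\begin{equation}\label{E:MG}
 M(G)\ \le\ \beta^m\int_U\ \sum_{J\text{ low at }y}s!\vol\Delta_J(y)\,dy .
\end{equation}
In particular, $M(\varnothing)\le\beta^d$.

\subsection{Counting flags. Proof of Proposition~\ref{P:lower}}\label{SS:prlower}
Let $s\ge1$. We compare the low bases with a pulling triangulation of $G$, and then follow the argument of Winter \cite{Winter}.

Take $y\in U$ such that $v\cdot y$ has different values at different vertices of $G$. This excludes a null set. For a flag $C=(\varnothing=C_0\subset\dots\subset C_s=G)$, let $v_j$ be the vertex of $C_j$ which minimizes $v\cdot y$. Call $C$ \emph{active at $y$} if $v_j\notin C_{j-1}$ for all $j$. In this case $J(C,y)=\{v_1,\dots,v_s\}$ is a basis of $E$.

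The cones spanned by these bases cover $\cone G$. Indeed, subtract from a point of $\cone G$ the largest multiple of $v_s$ which leaves it in $\cone G$. The result lies in the cone over a facet of $G$ not containing $v_s$, and we continue by induction. We claim that
\begin{equation}\label{E:pulling}
 \sum_{J\text{ low at }y}\vol\Delta_J(y)\ \le\ \sum_{C\text{ active at }y}\vol\Delta_{J(C,y)}(y).
\end{equation}

The simplices on the left have disjoint interiors. Indeed, if $\xi$ and $\xi'$ correspond to low bases $J\ne J'$, then $\xi'-\xi$ is positive on $J\setminus J'$, zero on $J\cap J'$ and negative on $J'\setminus J$. These interiors also avoid the set
\[
 \Pi\ =\ \conv\Big\{\frac v{2\pi h(v\cdot y)}:\ v\text{ a vertex of }G\Big\}+\cone G,
\]
because $2\pi\xi\ge1$ on $\Pi$, while $2\pi\xi<1$ in the interior of $\Delta_J(y)$. On the other hand, a point of $\cone J(C,y)$ outside $\Delta_{J(C,y)}(y)$ belongs to $\Pi$. So the simplices on the right of \eqref{E:pulling} cover $(\cone G)\setminus\Pi$. This proves \eqref{E:pulling}.

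Now fix $C$, and let $U_C$ be the set of those $y$ at which $C$ is active. The map
\[
 U_C\ \longrightarrow\ \{L>q_1>\dots>q_s>-L\},\qquad q_j=\min_{v\in C_j}v\cdot y=v_j\cdot y,
\]
is locally linear, with absolute Jacobian $|\det J(C,y)|$. It is also injective. To see this, suppose that $y$ and $y'$ have the same image and that $y-y'$ is orthogonal to $C_{j-1}$. The vertices of $C_j$ outside $C_{j-1}$ lie strictly on one side of the hyperplane $\spn C_{j-1}$ in $\spn C_j$. If $y-y'$ were not orthogonal to $C_j$, then $v\cdot(y-y')$ would have the same strict sign at all these vertices. Both minima are attained among these vertices, so they would differ. By induction on $j$ we get $y=y'$.

Changing variables and using \eqref{E:harmonic}, we obtain
\[
 \int_{U_C}s!\vol\Delta_{J(C,y)}(y)\,dy\ \le\ \int_{L>q_1>\dots>q_s>-L}\ \prod_{j=1}^s\frac{dq_j}{2\pi h(q_j)}\ =\ \frac{\tau^s}{s!}.
\]
By \eqref{E:MG} and \eqref{E:pulling}, $M(G)$ is therefore at most $\beta^{d-s}\tau^s/s!$ times the number of flags of length $s$ ending at $G$. This also holds for $G=\varnothing$. Summing over $G$ and using \eqref{E:total} gives
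\[
 1\ \le\ \sum_{s=0}^d\Phi_s\,\beta^{d-s}\,\frac{\tau^s}{s!}.
\]
Since $\tau/\beta=t$ and $1/\beta=1+2t$, division by $\beta^d$ yields \eqref{E:lower}. \hfill$\square$

\end{document}
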